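\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\stag}{\mathrm{stag}}
\newcommand{\pf}{\noindent\emph{Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\pat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title{\bf A short proof of the first-order transition\\
in the multitype Widom--Rowlinson lattice gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
The Widom--Rowlinson gas on the square lattice with a large number $q$ of
colors passes from two staggered phases to $q$ colored phases at a critical
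activity, where all $q+2$ phases coexist. We give a short proof of this
theorem, including the description of the phases by percolation due to
Georgii and Zagrebnov. The critical activity is obtained as a limit of the
activities at which a finite torus has particle density $3/4$. All estimates
come from one inequality for occupation patterns, which is proved in full by
reflection and the Cauchy--Schwarz inequality.
\end{quote}

\section{Introduction}

A lattice gas with many particle types, in which unlike particles may not be
neighbors, has two ways of gaining weight. It can fill the lattice with
particles of one type, which at activity $z$ gives a factor $z$ per site. Or
it can use every second site and choose freely among the $q$ types, which
gives $(qz)^{1/2}$ per site. For large $q$ one expects an abrupt change from
the second behavior to the first near $z=q$.

The staggered phases were discovered by Runnels and Lebowitz \cite{RL}.
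Chayes, Koteck\'y and Shlosman \cite{CKS} found such phases, and a
first-order transition out of them, in diluted spin systems. For the
Widom--Rowlinson model the transition was established by Lebowitz, Mazel,
Nielaba and \v{S}amaj \cite{LMNS} as an application of Pirogov--Sinai theory.
Georgii and Zagrebnov \cite{GZ} then gave a more elementary proof by
reflection positivity, along the lines of \cite{DS,KS,Gii}, and described the
phases in terms of infinite ``seas''. A general form of the coexistence
argument by chessboard estimates is given by Biskup and Koteck\'y \cite{BK}.

Our purpose is to simplify the proof of the main result of \cite{GZ}, their
Theorem 2.1. From that paper we keep the notion of a good plaquette, the
Peierls argument, and the construction of phases by conditioning on a sea. We
replace the two parts in which most of the work is done there.
\begin{enumerate}
\item \emph{The threshold.} In \cite{GZ} two closed sets of activities are
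shown to meet, by a connectedness argument, and to meet only once, by the
variational principle and the strict convexity of the pressure. We instead
tune the activity on each torus so that the density is $3/4$, and then pass
to the limit. The only input is that a variance is positive. This yields the
two regimes and the coexistence point in one step.
\item \emph{The estimates.} In \cite{GZ} the bad plaquettes are grouped by
particle number, which leads to counting tilings and to constructing block
configurations with equal density and larger entropy. Two further estimates
locate the transition. We prescribe the occupation pattern completely.
Reflection then produces a single periodic arrangement of particles whose
weight can be read off, and one inequality serves all purposes.
\end{enumerate}
The tools are not new. Splitting an event into elementary patterns is common
practice with chessboard estimates, cf.\ \cite{CKS,Bis}. The reflection
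argument in Section \ref{sec:pattern} is the maximization proof of the
chessboard estimate \cite{FL,FILS}, specialized to our setting. Transition
points defined in finite volume are familiar from finite-size scaling
\cite{BoK}. Apart from compactness and the definition of a Gibbs measure, the
only facts we use without proof are two standard statements on circuits in
the square lattice.

Section \ref{sec:result} describes the model and states the theorem. Section
\ref{sec:proof} contains the proof.

\section{Model and result}\label{sec:result}

A configuration is an element $\s$ of $\{0,1,\ldots,q\}^{\Z^2}$. The value
$0$ stands for an empty site, and $a\ge1$ for a particle of color $a$. Sites
at distance $1$ are \emph{adjacent}, and sites at distance $1$ or $\sqrt2$ are
\emph{$*$adjacent}. Let $\Omega$ be the set of \emph{admissible}
configurations, those in which adjacent particles have the same color. Write
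$N_\Lambda$ for the number of particles in a finite set $\Lambda$. The Gibbs
distribution in $\Lambda$ with activity $z>0$ and boundary condition
$\eta\in\Omega$ gives probability proportional to $z^{N_\Lambda(\s)}$ to each
$\s\in\Omega$ that equals $\eta$ off $\Lambda$. The probability measures on
$\Omega$ with these conditional distributions form the set $\G(z,q)$ of Gibbs
measures.

We use the geometric vocabulary of \cite{GZ}. A \emph{circuit} is a closed
path, and a prefix $*$ refers to $*$adjacency. An \emph{occupied cluster} is a
connected component of the set of occupied sites; it has a single color. It
is an \emph{occupied sea} if it contains circuits around all finite sets. A
site or translation $i=(i_1,i_2)$ is even or odd according to the parity of
$i_1+i_2$. An \emph{even occupied $*$sea} is a $*$connected component of the
set of even occupied sites that contains $*$circuits around all finite sets.
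An \emph{odd empty $*$sea} is defined in the same way from the odd empty
sites.

Throughout we put
\[
q_0=10^{24},\qquad \e=\e(qz)=100\,(qz)^{-1/8}.
\]
Thus $\e\le1/10$ whenever $z\ge q_0/q$.

\begin{thm}\label{main}
For each $q\ge q_0$ there is an activity $z_c(q)\in\;]\,q/3,3q\,[$ with the
following properties.

{\rm(i)} If $z>z_c(q)$, then $\G(z,q)$ contains $q$ distinct translation
invariant measures $\mu_1,\ldots,\mu_q$. Under $\mu_a$ there is almost surely
an occupied sea of color $a$, and each site belongs to it with probability at
least $1-\e$.

{\rm(ii)} If $q_0/q\le z<z_c(q)$, then $\G(z,q)$ contains two distinct
measures $\mu_\even,\mu_\odd$, which are invariant under even translations
and are exchanged by a one-step translation. Under $\mu_\even$ there are
almost surely an even occupied $*$sea and an odd empty $*$sea, and each pair
of adjacent sites lies in their union with probability at least $1-\e$.
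Moreover, all occupied clusters are almost surely finite, and given the
occupied sites their colors are independent and uniformly distributed.

{\rm(iii)} If $z=z_c(q)$, then $\G(z,q)$ contains $q+2$ distinct measures
$\mu_\even,\mu_\odd,\mu_1,\ldots,\mu_q$ with all the properties listed in
{\rm(i)} and {\rm(ii)}.

In addition, $z_c(q)/q=1+O(q^{-1/4})$ as $q\to\infty$.
\end{thm}

\noindent{\bf Remark \thethm} (1) Theorem 2.1 of \cite{GZ} has the interval
$]\,q/5,5q\,[$, and the value of $q_0$ given there is $2\cdot10^{85}$. Its
error term is written as a number $\e(q)<1/3$ tending to $0$ as $q\to\infty$.
In (i) and (iii) we obtain this with $\e(q)=115\,q^{-1/4}$.

In (ii) that wording cannot be taken literally at the lower end of the
activity range. Under any Gibbs measure a site is empty with probability at
least $1/(1+qz)$, as one sees by conditioning on all other sites. At
$z=q_0/q$ the error is therefore at least $1/(1+q_0)$, however large $q$ is.
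What is proved in \cite{GZ} is that any prescribed error $\e_0>0$ is achieved
on the whole range once $q_0$ is chosen large enough, depending on $\e_0$.
Theorem \ref{main} contains this statement: replace $q_0$ by
$\max\{10^{24},(100/\e_0)^8\}$. Our bound tends to $0$ whenever
$qz\to\infty$, and we have just seen that this condition is necessary.

\smallskip\noindent
(2) The mean particle density is at most $(1+\e)/2$ in the staggered phases
and at least $1-\e$ in the colored ones. So the transition at $z_c(q)$ is of
first order.

\smallskip\noindent
(3) Pirogov--Sinai theory gives finer asymptotics of $z_c(q)$ and a
classification of all periodic Gibbs measures \cite{LMNS}. These are not part
of the theorem of \cite{GZ}, and we do not prove them. Nor do we treat the
three variants of the model that are also studied in \cite{GZ}.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $q\ge q_0$. In the first subsection we state the pattern estimate and
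derive the theorem from it. The estimate is proved in the second.

\subsection{Selection of phases by the particle density}\label{sec:select}

For $L\in\{4,8,16,\ldots\}$ let $\mu_L^z$ be the Gibbs distribution on the
torus $T_L=(\Z/L\Z)^2$. It gives an admissible configuration with $N$
particles the probability $z^N/Z_L$, where $Z_L$ is the partition function.
We extend configurations periodically to $\Z^2$, and call any weak limit of
measures $\mu_{L_k}^{y_k}$ with $L_k\to\infty$ and $y_k\to z$ a \emph{torus
limit at $z$}. By compactness, every such sequence has a convergent
subsequence. A torus limit is invariant under translations and under
permutations of the colors. It belongs to $\G(z,q)$, since the Gibbs
distributions depend locally on the boundary condition and continuously on
the activity.

A \emph{plaquette} is a translate of $C=\{0,1\}^2$. A \emph{pattern} is a
function $s:\Z^2\to\{0,1\}$ of period $2$ in both coordinates. We say that
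$\s$ \emph{shows} $s$ on the plaquette $P$ if the occupied sites of $P$ are
exactly those where $s=1$. There are $16$ patterns, and each configuration
shows exactly one of them on each plaquette. The following table lists them
up to rotation and assigns to each a weight $w(s)$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|cccc|cc}
 &\multicolumn{4}{c|}{bad}&\multicolumn{2}{c}{good}\\
restriction to $C$&$\pat0000$&$\pat0010$&$\pat0011$&$\pat1011$&$\pat0110$&$\pat1111$\\
\hline
number of patterns&1&4&4&4&2&1\\
particles on $T_L$&0&$L^2/4$&$L^2/2$&$3L^2/4$&$L^2/2$&$L^2$\\
clusters on $T_L$&0&$L^2/4$&$L/2$&1&$L^2/2$&1\\
weight $w(s)$&1&$(qz)^{1/4}$&$z^{1/2}$&$z^{3/4}$&$(qz)^{1/2}$&$z$
\end{tabular}
\end{center}
Let $W=\max\{z,(qz)^{1/2}\}$ be the larger of the two good weights.

\begin{prop}[Pattern estimate]\label{pattern}
Let $\mu$ be a torus limit at $z$. For any distinct plaquettes
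$P_1,\ldots,P_n$ and any patterns $s_1,\ldots,s_n$,
\[
\mu\bigl(\s\text{ shows $s_j$ on $P_j$ for all }j\bigr)
\le\prod_{j=1}^n\frac{w(s_j)}{W}\;.
\]
\end{prop}

Call a plaquette good or bad according to the pattern shown on it. The
centers of the plaquettes form a square lattice, so we may speak of paths and
circuits of plaquettes. Adjacent plaquettes are those with a common side. We
recall two facts valid for any division of the square lattice into good and
bad points; see \cite[Chapter 2]{Kes}.
\begin{itemize}
\item If there is no infinite self-avoiding bad $*$path, then every bounded
set is surrounded by a good circuit.
\item Every finite connected component of good points is surrounded by a
self-avoiding bad $*$circuit.
\end{itemize}
Let $I_P$ be the event that $P$ belongs to an infinite connected set of good
plaquettes.

\begin{lem}\label{sea}
Let $z\ge q_0/q$ and let $\mu$ be a torus limit at $z$. Then almost surely
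every bounded set is surrounded by a circuit of good plaquettes, and
$\mu(I_P^c)\le\e/6$ for all $P$.
\end{lem}

\pf Since $W\ge(qz)^{1/2}\ge1$, the table shows that each of the $13$ bad
patterns has $w(s)\le W^{3/4}$, and so $w(s)/W\le(qz)^{-1/8}$. By Proposition
\ref{pattern}, any $n$ given plaquettes are all bad with probability at most
$\delta^n$, where $\delta=13\,(qz)^{-1/8}\le0.013$. Hence a given plaquette is
the start of a self-avoiding bad $*$path of $k$ steps with probability at most
$8^k\delta^{k+1}$. This tends to $0$, and the first assertion follows.

If $I_P$ fails, then $P$ is bad or is surrounded by a bad $*$circuit. Such a
circuit passes through some $P+(k,0)$ with $k\ge1$, and also to the left of
$P$. In both cases there is a $k\ge0$ such that a self-avoiding bad $*$path of
$k$ steps starts at $P+(k,0)$. Thus
$\mu(I_P^c)\le\delta/(1-8\delta)\le\e/6$. \eop

Give a good plaquette the \emph{label} $a$ if it is filled with color $a$,
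and the label ``even'' or ``odd'' if exactly its even or exactly its odd sites
are occupied. The label can be read from any one side, so adjacent good
plaquettes have the same label. For each label $\ell$ let $A_\ell$ be the
event that the plaquettes labeled $\ell$ contain an infinite connected set,
as well as circuits around all bounded sets. This is a tail event. Put
$A_\stag=A_\even\cup A_\odd$ and $A_\ord=A_1\cup\dots\cup A_q$.

An infinite connected set meets every circuit around one of its points. So
the $q+2$ events $A_\ell$ are disjoint, and
\begin{equation}\label{label}
\text{on $A_\ell\cap I_P$ the plaquette $P$ has label $\ell$.}
\end{equation}
For $\mu$ as in Lemma \ref{sea} we also have $I_C\subset A_\stag\cup A_\ord$
almost surely. On $I_C$, therefore, either $A_\stag$ occurs and $N_C=2$, or
$A_\ord$ occurs and $N_C=4$. Since always $0\le N_C\le4$, it follows that
\begin{equation}\label{density}
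4-2\mu(A_\stag)-4\mu(I_C^c)\;\le\;\mu(N_C)\;\le\;
2+2\mu(A_\ord)+2\mu(I_C^c)\,.
\end{equation}
We can thus select a phase by comparing $\mu(N_C)$ with $3$. The next lemma
does this, and it defines the critical activity.

\begin{lem}\label{threshold}
There is a $z_c\in[0,\infty]$ such that the following holds for
$0<z<\infty$. If $z\le z_c$, some torus limit at $z$ has $\mu(N_C)\le3$. If
$z\ge z_c$, some torus limit at $z$ has $\mu(N_C)\ge3$.
\end{lem}

\pf The derivative of $\mu_L^z(N_C)=4L^{-2}\mu_L^z(N)$ with respect to
$\log z$ is $4L^{-2}$ times the variance of $N$. So $\mu_L^z(N_C)$ increases
continuously from $0$ to $4$, and equals $3$ at some activity $z_L$. Choose a
subsequence along which $z_L$ converges in $[0,\infty]$, and call the limit
$z_c$. If $z\le z_c$, the activities $\min\{z,z_L\}$ tend to $z$ along this
subsequence, and any torus limit formed with them has $\mu(N_C)\le3$. If
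$z\ge z_c$, use $\max\{z,z_L\}$. \eop

We now construct the phases. Recall that conditioning a Gibbs measure on a
tail event of positive probability gives a Gibbs measure: the event is
measurable outside each finite $\Lambda$, so the conditional distributions in
$\Lambda$ do not change.

\begin{prop}\label{phases}
Let $q_0/q\le z<\infty$.

{\rm(a)} If $z\le z_c$, there are measures $\mu_\even,\mu_\odd\in\G(z,q)$
with the properties in Theorem \ref{main}{\rm(ii)}.

{\rm(b)} If $z\ge z_c$, there are measures $\mu_1,\ldots,\mu_q\in\G(z,q)$
with the properties in Theorem \ref{main}{\rm(i)}.

In both cases $\mu_\ell(A_\ell)=1$.
\end{prop}

\pf Let $S$ be the set of plaquettes $P$ for which $I_P$ occurs. On $A_\ell$
all members of $S$ have label $\ell$, and a good circuit around two of them
lies in $S$ and is joined to both within $S$. Thus on $A_\ell$ the set $S$ is
connected and contains circuits around all bounded sets.

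(a) Take a torus limit $\mu$ at $z$ with $\mu(N_C)\le3$. By \eqref{density}
and Lemma \ref{sea}, $\mu(A_\stag)\ge1/2-\e/3\ge1/3$. Even translations
preserve $A_\even$ and $A_\odd$, and odd translations exchange them. Hence
\begin{equation}\label{even}
\mu(A_\even)=\mu(A_\odd)\ge1/6\,,
\end{equation}
and the Gibbs measures $\mu_\even=\mu(\,\cdot\,|A_\even)$ and
$\mu_\odd=\mu(\,\cdot\,|A_\odd)$ behave under translations as required. Also,
$\mu_\even(I_P^c)\le6\,\mu(I_P^c)\le\e$.

On $A_\even$, the even sites of the plaquettes in $S$ are occupied and the
odd ones are empty. The two even sites of a plaquette are $*$adjacent, and
adjacent plaquettes share an even site. So these even sites form a
$*$connected set, and each circuit in $S$ is accompanied by a $*$circuit of
even sites running through the same plaquettes. They therefore lie in an even
occupied $*$sea. Likewise, the odd sites lie in an odd empty $*$sea. Two
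adjacent sites belong to a common plaquette $P$, and on $I_P$ they lie in
these $*$seas. All occupied clusters are finite, because an occupied path
cannot cross an empty $*$circuit.

It remains to consider the colors. Let $K_1,\ldots,K_m$ be disjoint finite
sets, and let $\Lambda$ be a box containing them and all their neighbors.
Condition on the configuration off $\Lambda$ and on the occupied sites in
$\Lambda$. By the Gibbs property, all admissible colorings are then equally
likely. If the $K_j$ are occupied clusters, their colors are subject to no
constraint, so they are independent and uniform. This remains true when we
average over the colors off $\Lambda$. There are only countably many choices
of $K_1,\ldots,K_m$, so the claim follows.

(b) Take a torus limit $\mu$ at $z$ with $\mu(N_C)\ge3$. Now \eqref{density}
gives
\begin{equation}\label{ord}
\mu(A_\ord)\ge1/2-\e/6\ge1/3\,.
\end{equation}
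By color symmetry, neither $\mu(A_a)$ nor $\mu(A_a\cap I_P^c)$ depends on $a$.
So $\mu_a=\mu(\,\cdot\,|A_a)$ is a well-defined translation invariant Gibbs
measure, and $\mu_a(I_P^c)=\mu(I_P^c|A_\ord)\le\e$. On $A_a$, the sites of the
plaquettes in $S$ have color $a$ and form a connected set with circuits
around all finite sets. They thus lie in an occupied sea of color $a$, which
on $I_P$ contains the sites of $P$. \eop

So far $z_c$ might be $0$ or $\infty$. To locate it we apply the pattern
estimate to the good patterns.

\begin{lem}\label{location}
We have $q/3<z_c<3q$ and $z_c/q=1+O(q^{-1/4})$.
\end{lem}

\pf Let $q_0/q\le z<\infty$, put $n=\lfloor1/(2\e)\rfloor\ge5$, and fix $n$
distinct plaquettes. Suppose $z\le z_c$, and take $\mu$ as in \eqref{even}. By
\eqref{label} and Lemma \ref{sea}, all $n$ plaquettes are labeled ``even''
with probability at least $1/6-n\e/6\ge1/12$. By Proposition \ref{pattern} and
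$W\ge z$, this probability is at most $(q/z)^{n/2}$. Hence
$z/q\le12^{2/n}<3$. If $z\ge z_c$, the same argument with \eqref{ord}, the
fully occupied pattern and $W\ge(qz)^{1/2}$ gives $q/z\le12^{2/n}<3$.

Taking $z=3q$ and $z=q/3$ we conclude that $q/3<z_c<3q$. We may then take
$z=z_c$, and obtain $|\log(z_c/q)|\le(2/n)\log12=O(q^{-1/4})$. \eop

Theorem \ref{main} follows from Proposition \ref{phases} and Lemma
\ref{location}, with $z_c(q)=z_c$. At $z=z_c$ both parts of the proposition
apply. The measures are distinct because the events $A_\ell$ are disjoint.

\subsection{The pattern estimate}\label{sec:pattern}

\emph{Proof of Proposition \ref{pattern}.} We work on $T_L$ at an arbitrary
activity $z$. An \emph{assignment} $t$ attaches to each of the $L^2$
plaquettes either a pattern or a blank. Let $[t]$ be the event that $t(P)$ is
shown on $P$ whenever $t(P)$ is not blank. Put
\[
p(s)=q^{1/L}\,\frac{w(s)}{W}\,,\qquad p(\text{blank})=1\,,\qquad
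R(t)=\frac{\mu_L^z([t])}{\prod_P p(t(P))}\;.
\]
It suffices to show that $R(t)\le1$ for all $t$. Indeed, the events in the
proposition are local, $q^{1/L}\to1$, and $w(s)/W$ is continuous in $z$.

Consider first a constant assignment. If all plaquettes are blank, then
$R(t)=1$. If $t\equiv s$, the event $[t]$ fixes the occupied sites, and each
cluster may have any of the $q$ colors. By the table, the sum of $z^N$ over
$[t]$ lies between $w(s)^{L^2}$ and $q^Lw(s)^{L^2}$. The lower bound, applied
to the good patterns, gives $Z_L\ge W^{L^2}$. The upper bound then gives
$\mu_L^z([t])\le p(s)^{L^2}$, that is, $R(t)\le1$.

We finish by showing that $R$ attains its maximum at a constant assignment.
The lattice lines $i_1=k$ and $i_1=k+L/2$ divide the plaquettes into two
halves $H^+$ and $H^-$. The reflection $(i_1,i_2)\mapsto(2k-i_1,i_2)$ fixes
both lines pointwise and exchanges the halves. It preserves the parity of each
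coordinate, and so leaves every pattern unchanged. Let $t^\pm$ be the
reflection symmetric assignment that agrees with $t$ on $H^\pm$. Let $g^\pm$
be the conditional probability that the requirements of $t$ on $H^\pm$ are
met, given the configuration on the two lines. Under this conditioning the
configurations in the two halves are independent, and their laws are mirror
images of each other. Therefore
\[
\mu_L^z([t])=\mu_L^z(g^+g^-)\,,\qquad
\mu_L^z([t^\pm])=\mu_L^z\bigl((g^\pm)^2\bigr)\,.
\]
The denominators of $R(t^+)$ and $R(t^-)$ multiply to the square of the
denominator of $R(t)$. So the Cauchy--Schwarz inequality gives
\[
R(t)^2\le R(t^+)\,R(t^-)\,.
\]
Consequently, if $t$ maximizes $R$, then so does $t^+$. The same holds for
reflections in horizontal lines.

Suppose a maximizer $t$ is constant on a rectangle of $u\times v$ plaquettes
with $u\le L/2$. Choose the line $i_1=k$ along a vertical side of the
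rectangle, and let $H^+$ be the half containing the rectangle. Then $t^+$ is a
maximizer that is constant on a rectangle of $2u\times v$ plaquettes. The
height can be doubled in the same way. Start from any maximizer and a single
plaquette. Since $L$ is a power of $2$, repeated doubling leads to a maximizer
that is constant on the whole torus. Hence $\max R\le1$. \eop

\end{document}
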